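\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Cor}[Theor]{Corollary}
\newtheorem{Def}[Theor]{Definition}
\newtheorem{Ex}[Theor]{Example}
\newtheorem{Rem}[Theor]{Remark}
\newtheorem*{Rem*}{Remark}
\newtheorem*{Conv*}{Conventions}
\newtheorem*{Plan}{Plan of the proof}

\DeclareMathOperator{\Tr}{\sf Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\QCoh}{\sf QCoh}
\DeclareMathOperator{\Mod}{\sf Mod}
\DeclareMathOperator{\Id}{\sf Id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
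\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Ll}{{\sf L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uG}{\underline{\Gamma}}

\begin{document}
\title{\bfseries Holomorphic Atiyah-Bott formula for singular schemes\\ and arbitrary fixed loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Given an endomorphism of a proper, possibly singular, scheme over an algebraically closed field of any characteristic, we calculate the contributions of the components of its fixed locus to the Lefschetz number of a coherent sheaf. A nondegenerate component contributes the value at $t=1$ of a Hilbert series of traces, and an isolated point contributes a residue. On a projective scheme an arbitrary component contributes a limit of classical Atiyah-Bott sums. We also obtain an Euler product for the characteristic polynomial on cohomology. Finally, we show that the relative formula, known in Hodge cohomology, fails in $K$-theory and in the Chow ring for automorphisms of infinite order.
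\end{abstract}

\tableofcontents

\section*{Introduction}

The Atiyah-Bott formula \cite{AB} calculates the trace of a self-map on coherent cohomology from the behaviour of the map at its fixed points. Let $X$ be a proper scheme over an algebraically closed field $k$, let $f$ be an endomorphism of $X$, and let $E$ be a coherent sheaf which is \textbf{lax equivariant}, that is, equipped with a morphism $b\colon f^*E\to E$. If $X$ is smooth, $E$ is locally free and the graph of $f$ is transversal to the diagonal, the formula reads
\begin{equation}\label{eq:AB}
\Ll(E,b):=\sum_i(-1)^i\tr\big(b\,|\,H^i(X,E)\big)=\sum_{x=f(x)}\frac{\tr(b_x)}{\det(1-d_xf)}.
\end{equation}
Kondyrev and Prikhodko \cite[Theorem 3.1.2]{KP1} derived it, for perfect complexes and in any characteristic, from the functoriality of traces in $(\infty,2)$-categories.

Without these hypotheses $\Ll(E,b)$ is still a sum of local terms $\ell_Z$, indexed by the connected components $Z$ of the fixed locus. This is the Lefschetz-Verdier formula for coherent sheaves \cite[Expos\'e III, \S6]{SGA5}; see \cite{BN} for a categorical version. The local terms are defined by duality, and the problem is to calculate them. For smooth $X$ this has been done at isolated fixed points, where the answer is a residue \cite{Tol,OB}. In characteristic zero it has also been done along smooth components such that $1-df$ is invertible on the normal bundle \cite{TT,KP2}. For singular $X$ the explicit formulas known to us restrict the map. It has to be an automorphism of finite order prime to the characteristic (\cite{BFQ}, extending Donovan's theorem \cite{Don}), an element of a diagonalizable group \cite{Th}, or a Frobenius \cite{Ful}.

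In this paper $X$, $f$, $E$ and the characteristic are arbitrary. Our main result, theorem \ref{thm:main}, consists of three formulas.
\begin{enumerate}
\item Suppose that $Z$ is cut out by an $f$-invariant ideal $I$ and that $f$ fixes no nonzero vector of the normal cone. Then
$$\ell_Z=\Big(\sum_{n\ge0}\Ll(I^nE/I^{n+1}E,\,b)\,t^n\Big)\Big|_{t=1},$$
the series being a rational function without a pole at $t=1$.
\item Suppose that $Z$ is a point, possibly degenerate. Write the completed local ring as a quotient of $k[[z_1,\dots,z_m]]$, lift $f$ to $F$, and lift $b$ to an endomorphism $B$ of a free resolution of $E$. Then
$$\ell_Z=\Res\begin{bmatrix}\str(B)\,dz_1\cdots dz_m\\ z_1-F_1,\ \dots,\ z_m-F_m\end{bmatrix}.$$
\item Suppose that $X$ is projective and $Z$ is any component. Then $f$ extends to a multivalued self-map of the ambient projective space, and $b$ lifts to a resolution of $E$ by sums of line bundles. After a generic projective perturbation all fixed points become transversal, and $\ell_Z$ is the limit of the sum \eqref{eq:AB} taken over the fixed points which tend to $Z$.
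\end{enumerate}
Thus every endomorphism of every projective scheme is covered. The third formula depends on auxiliary choices and is not an expression in characteristic classes. The case we do not treat is that of a degenerate component of positive dimension on a proper scheme which is not projective.

For automorphisms of finite order the theorems of \cite{Don,BFQ} are finer than an equality in $k$ in two respects. They lift to characteristic zero, and they have a relative form in $K$-theory and in the Chow ring. The relative formula of \cite{KP2} allows a general endomorphism but holds only in Hodge cohomology, as its authors point out. We examine both refinements for general endomorphisms. The first has an analogue in which periodic points take part: the whole characteristic polynomial is an Euler product (theorem \ref{thm:euler}). The second is false, already for an automorphism of a smooth projective surface with transversal fixed points (theorem \ref{thm:chow}).

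\paragraph*{Plan of the paper.} In the first section we apply the formalism of \cite{KP1} to categories of sheaves with supports, over a base ring. This gives local terms which commute with base change and direct image. In the second section we calculate them on cones and on complete local rings, and we construct the extension of $f$ to projective space. The third section contains the statement and the proof of the main theorem. The last section is devoted to the two refinements.

\begin{Rem*}
Several ideas below have a history. The evaluation of a series of traces at $t=1$ comes from the case of finite order \cite{BFQ,Baum}. To prove the first formula we specialize to the normal cone and then contract the cone, as Varshavsky \cite{Var} does for $\ell$-adic sheaves. The proof of the second is a version in families of the skyscraper sheaf argument of \cite{KP1}. The third is modelled on dynamic intersection theory \cite[Chapter 11]{IT}. The passage from traces to determinants through symmetric powers is due to Deligne \cite{SGA45}.
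\end{Rem*}

\begin{Conv*}\ \\
1) The field $k$ is algebraically closed, and $A$ denotes a noetherian $k$-algebra. We write $\Mod_A$ and $\QCoh(X)$ for the derived $(\infty,1)$-categories of $A$-modules and of quasi-coherent sheaves.\\
2) In the first section all functors are derived. A morphism of sheaves $f^*E\to E$ is then composed with the canonical map from the derived inverse image.\\
3) For an endomorphism $B$ of a complex $P_\bullet$ of free modules with chosen bases we put $\str B=\sum_i(-1)^i\tr B_i$, also when $B$ is only semilinear.
\end{Conv*}

\section{Traces with supports}

\subsection{Morphisms of traces}

By a \textbf{pair} $(\mathcal C,F)$ we mean a compactly generated $A$-linear stable category with a continuous $A$-linear endofunctor. Such a category is dualizable, so $F$ has a trace $\Tr(F)\in\Mod_A$. A \textbf{morphism of pairs} $(\varphi,T)\colon(\mathcal C,F)\to(\mathcal C',F')$ consists of a continuous $A$-linear functor $\varphi$ preserving compact objects and a transformation $T\colon\varphi F\to F'\varphi$. The right adjoint $\psi$ of $\varphi$ is continuous. By \cite[Example 1.2.5, Definition 1.2.6]{KP1} there is a morphism $\Tr(\varphi,T)$, namely the composite
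\begin{equation}\label{eq:tr}
\Tr(F)\to\Tr(\psi\varphi F)\simeq\Tr(\varphi F\psi)\xrightarrow{\,T\,}\Tr(F'\varphi\psi)\to\Tr(F').
\end{equation}
It is compatible with composition \cite[Proposition 1.2.11]{KP1}. It commutes with extension of scalars, which is a symmetric monoidal $2$-functor. A morphism from $(\Mod_A,\Id)$ to itself is a perfect complex with an endomorphism, and then \eqref{eq:tr} is the usual trace \cite[Example 1.2.10]{KP1}.

We also use the following fact (\cite{BFN}, \cite[Proposition 2.1.6]{KP1}). If $X$ is quasi-compact, separated and flat over $A$, then the endofunctor of $\QCoh(X)$ with kernel $\mathcal K\in\QCoh(X\times_AX)$ has trace $\Gamma(X,\Delta^*\mathcal K)$, naturally in $\mathcal K$.

\subsection{Local terms}

Let $X$ be a noetherian separated flat $A$-scheme. A \textbf{correspondence} is an $A$-flat closed subscheme $C\subset X\times_AX$, with projections $c_1,c_2$. We put
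$$\Fix=\Delta^{-1}(C)\subset X,\qquad \Phi=c_{2*}c_1^*,\qquad \Psi=c_{1*}c_2^*.$$
A \textbf{lax structure} on $E\in\QCoh(X)$ is a morphism $b\colon\Psi E\to E$. For the graph $\Gamma_f$ of an endomorphism we have $\Phi=f_*$ and $\Psi=f^*$.

For a closed subset $Z\subset X$ let $\QCoh_Z(X)$ be the category of complexes supported on $Z$. It is compactly generated by the perfect complexes supported on $Z$ \cite{TTr}. Its inclusion $\iota$ into $\QCoh(X)$ has the continuous right adjoint $\uG_Z=\uG_Z(\OO_X)\otimes-$. Put $\Phi_Z=\uG_Z\Phi\iota$. The counit makes $\iota$ a morphism of pairs $(\QCoh_Z(X),\Phi_Z)\to(\QCoh(X),\Phi)$. We call $Z$ \textbf{isolating} if $Z\cap\Fix$ is open in $\Fix$.

\begin{Lemma}\label{lem:summand}
The complex $\Tr(\Phi)$ is the direct sum of summands indexed by the connected components of $\Fix$. If $Z$ is isolating, then $\Tr(\Phi_Z)\to\Tr(\Phi)$ is the inclusion of the summands indexed by the components contained in $Z$.
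\end{Lemma}
\begin{proof}
We have $\Tr(\Phi)=\Gamma(X,\Delta^*\OO_C)$, and $\Delta^*\OO_C$ is supported on $\Fix$. Since $\iota$ is fully faithful, \eqref{eq:tr} identifies our map with the map $\Tr(\iota\uG_Z\Phi\iota\uG_Z)\to\Tr(\Phi)$ induced by the two counits. In terms of kernels this is $\Gamma(X,\uG_Z\Delta^*\OO_C)\to\Gamma(X,\Delta^*\OO_C)$.
\end{proof}

The sheaf $\OO_X$ with the unit $\OO_X\to\Phi\OO_X$ defines a morphism of pairs $(\Mod_A,\Id)\to(\QCoh(X),\Phi)$, hence an element $e\in H^0\Tr(\Phi)$. For isolating $Z$ let $e_Z\in H^0\Tr(\Phi_Z)$ be the corresponding component of $e$.

We call $E$ \textbf{$Z$-finite} if the functor
$$\varphi_E=\Gamma(X,E\otimes-)\colon\QCoh_Z(X)\to\Mod_A$$
preserves compact objects. This holds when $X$ is of finite type, $E$ is a bounded complex of $A$-flat coherent sheaves, and the part of $Z$ in the support of $E$ is proper over $A$. It also holds when $A$ is a finite local $k$-algebra, $X=\Spec A[[z_1,\dots,z_m]]$, $Z$ is the closed point and $E$ is an $A$-flat coherent sheaf. A lax structure $b$ gives a transformation
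$$T_b\colon\ \Gamma(X,E\otimes\Phi_ZG)\to\Gamma(X,E\otimes\Phi G)\simeq\Gamma(X,\Psi E\otimes G)\xrightarrow{\,b\,}\Gamma(X,E\otimes G).$$

\begin{Def}
If $Z$ is isolating and $E$ is $Z$-finite, the \textbf{local term} of $(E,b)$ along $Z$ is
$$\ell_Z(E,b):=\Tr(\varphi_E,T_b)(e_Z)\in A.$$
\end{Def}

\begin{Prop}\label{prop:formal}
Local terms have the following properties.
\begin{enumerate}
\item If $E$ is $X$-finite, then $\ell_X(E,b)$ is the trace $\Ll(E,b)$ of the endomorphism of $\Gamma(X,E)$ induced by $b$.
\item If $Z_1,\dots,Z_r$ are disjoint closed subsets of $Z$ covering $Z\cap\Fix$, then $\ell_Z=\sum_i\ell_{Z_i}$.
\item Local terms commute with any base change $A\to A'$ such that $A'$ and $X_{A'}$ are noetherian.
\item Let $\pi\colon X'\to X$ be a morphism which maps a correspondence $C'$ into $C$. If $Z$ is isolating, so is $\pi^{-1}Z$. If moreover $E'$ is $\pi^{-1}Z$-finite, then $\ell_{\pi^{-1}Z}(E',b')=\ell_Z(\pi_*E',b)$, where $b$ is the composite $\Psi\pi_*E'\to\pi_*\Psi'E'\to\pi_*E'$.
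\item The local term is $A$-linear in $b$. For $Z$-finite $E,E'$ and morphisms $\alpha\colon E\to E'$, $\beta\colon\Psi E'\to E$ we have $\ell_Z(E,\beta\circ\Psi\alpha)=\ell_Z(E',\alpha\circ\beta)$.
\end{enumerate}
\end{Prop}
\begin{proof}
For (1), apply functoriality to $\Mod_A\to\QCoh(X)\to\Mod_A$. For (2), apply it to the inclusions $\QCoh_{Z_i}(X)\to\QCoh_Z(X)$; by lemma \ref{lem:summand} the images of the $e_{Z_i}$ add up to $e_Z$. Part (3) holds because all the pairs and morphisms involved commute with extension of scalars.

In (4), the functor $\pi^*$ with the base change transformation $\pi^*\Phi\to\Phi'\pi^*$ is a morphism of pairs, and it takes $e$ to $e'$. It restricts to morphisms between the pairs with supports in $Z$ and $\pi^{-1}Z$, and likewise for the closed set $\Fix\setminus Z$. The preimages of these two sets are disjoint and cover $\Fix'$. Hence $\pi^{-1}Z$ is isolating and $e_Z$ goes to $e_{\pi^{-1}Z}$. By the projection formula the composite of $\pi^*$ with $(\varphi_{E'},T_{b'})$ is $(\varphi_{\pi_*E'},T_b)$.

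For (5), let $\psi_E$ be the right adjoint of $\varphi_E$. The morphism \eqref{eq:tr} can be rewritten as
$$\Tr(\Phi_Z)\to\Tr(\psi_E\varphi_E)\simeq\Tr(\varphi_E\psi_E)\to A,$$
where the first arrow is induced by the mate $\Phi_Z\to\psi_E\varphi_E$ of $T_b$. This is linear in $b$. Likewise $\beta$ gives a map $\Tr(\Phi_Z)\to\Tr(\psi_{E'}\varphi_E)\simeq\Tr(\varphi_E\psi_{E'})$. The two local terms are obtained from it by applying the two transformations
$$\varphi_E\psi_{E'}\to\varphi_E\psi_E\to\Id,\qquad \varphi_E\psi_{E'}\to\varphi_{E'}\psi_{E'}\to\Id$$
induced by $\alpha$. These agree by adjunction.
\end{proof}

Since $A[s]\to A[s^{\pm1}]$ is injective, part (3) gives the following

\begin{Cor}\label{cor:rigid}
Suppose that data $(X,C,Z,E,b)$ over $A[s]$ become isomorphic over $A[s^{\pm1}]$ to data defined over $A$. Then the local term of the latter equals the local term of the fiber at $s=0$. \qed
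\end{Cor}

\begin{Cor}\label{cor:add}
The local term of a finite direct sum is the sum of the local terms of the diagonal blocks of $b$. If $c_1$ is finite, $P_\bullet$ is a bounded complex of $Z$-finite vector bundles and $B\colon\Psi P_\bullet\to P_\bullet$ is a chain map, then
$$\ell_Z(P_\bullet,B)=\sum_i(-1)^i\ell_Z(P_i,B_i).$$
\end{Cor}
\begin{proof}
The first claim follows from proposition \ref{prop:formal}(5). For the second, multiply the differential by $s$. Corollary \ref{cor:rigid} gives $\ell_Z(P_\bullet)=\sum_i\ell_Z(P_i[i])$. The same equality for the shifted cones of the identity of $P_i$ shows that a shift changes the sign.
\end{proof}

\begin{Lemma}\label{lem:complete}
Let $X$ be of finite type over $A=k$, let $E$ be coherent and let $x$ be an isolated point of $\Fix$. Suppose that $c_1$ is finite, and \'etale at $(x,x)$. The branch of $C$ through $(x,x)$ is then the graph of an endomorphism $F$ of $\hat X=\Spec\hat\OO_{X,x}$, and $b$ restricts on this branch to $\hat b\colon F^*\hat E\to\hat E$. We have $\ell_x(E,b)=\ell_x(\hat E,\hat b)$.
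\end{Lemma}
\begin{proof}
Let $j\colon\hat X\to X$ be the natural map. By proposition \ref{prop:formal}(4), $\ell_x(\hat E,\hat b)$ is the local term of $j_*\hat E$. The unit $E\to j_*\hat E$ induces an isomorphism $\varphi_E\simeq\varphi_{j_*\hat E}$ on $\QCoh_x(X)$. For $G$ supported at $x$, the complex $\Phi_xG$ is the direct image under $c_2$ of the summand of $c_1^*G$ supported at $(x,x)$. So $T_b$ involves only the branch through $(x,x)$, and the isomorphism respects the two transformations.
\end{proof}

\section{Local terms in algebraic geometry}

\subsection{Cones}

Let $Y$ be a proper $k$-scheme and let $V=\Spec_Y\bigoplus_{n\ge0}\mathcal R_n$ be of finite type, with $\mathcal R_0=\OO_Y$. We regard $Y$ as the zero section of $V$. Let $f$ be an endomorphism of $V$ which respects the grading, and write $tf$ for its composite with the scaling by $t$. Let $M=\bigoplus_{n\ge0}M_n$ be a graded coherent sheaf on $V$ with a graded lax structure $b$.

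\begin{Prop}\label{prop:cone}
Let $U\subset\mathbb A^1$ be an open subset containing $0$ and $1$, such that for all $t\in U(k)$ the fixed points of $tf$ lie on $Y$. Then $\sum_n\Ll(M_n,b)t^n$ is the Taylor series of a regular function on $U$, whose value at $1$ is $\ell_Y(M,b)$.
\end{Prop}
\begin{proof}
Take $A=\OO(U)$ and consider the endomorphism $tf$ of $V\times U$. The sheaf $M\otimes A$ has the lax structure $b_t$ which equals $t^nb$ on $M_n$. The subset $Y\times U$ is proper over $A$ and contains the fixed locus. So there is a local term $h\in A$, and $h(1)=\ell_Y(M,b)$ by base change.

Now change the base to $A_r=k[t]/(t^r)$. There $b_t$ kills $M_{\ge r}$. Hence it factors through the projection to $M'=(M/M_{\ge r})\otimes A_r$, and by proposition \ref{prop:formal}(5) the class of $h$ modulo $t^r$ is the local term of $(M',b_t)$. The support of $M'$ is proper. By parts (1) and (2) of the same proposition this local term is
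$$\Ll(M',b_t)=\sum_{n<r}\Ll(M_n,b)t^n.\qedhere$$
\end{proof}

\subsection{Complete local rings}

Let $R=k[[z_1,\dots,z_m]]$, with maximal ideal $\mm$. For a local endomorphism $F$ of $R$ we write $F_i=F(z_i)$ and $h_i=z_i-F_i$. We call $F$ \textbf{isolated} if $(h)=(h_1,\dots,h_m)$ is $\mm$-primary.

\begin{Lemma}\label{lem:lift}
Let $x$ be an isolated fixed point of an endomorphism $f$ of a $k$-scheme $X$ of finite type, and let $\hat\OO_{X,x}=R/J$. Then $f^*$ lifts to an isolated endomorphism of $R$.
\end{Lemma}
\begin{proof}
For any lift the ideal $(h)+J$ is $\mm$-primary, and we may change each $h_i$ by an element of $J$. Suppose that all minimal primes of $(h_1,\dots,h_i)$ not containing $J$ have height at least $i$. By prime avoidance, some element of $h_{i+1}+J$ lies in none of them. We take it as the new $h_{i+1}$, and the property then holds for $i+1$. For $i=m$ it says that $V(h)\subset V(J)$, so $V(h)$ is the closed point.
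\end{proof}

We use the following description of the Grothendieck residue \cite{SS}. Put $Q=R/(h)$ and let $w_i\in Q$ be the class of $z_i$. Write
$$h_i(z)=\sum_jD_{ij}(z_j-w_j)\quad\text{in } R\otimes Q=Q[[z]].$$
Then $g\mapsto\Res\left[\begin{smallmatrix}g\,dz\\ h_1,\dots,h_m\end{smallmatrix}\right]$ is the unique linear form $\lambda$ on $Q$ such that $(\lambda\otimes1)(\det D)=1$. If $1-d_0F$ is invertible, this form is $g\mapsto g(0)/\det(1-d_0F)$.

\begin{Prop}\label{prop:res}
Let $F$ be isolated and let $M$ be a finitely generated $R$-module with an $F$-semilinear endomorphism $b$. Let $B$ be a semilinear lift of $b$ to a finite free resolution $P_\bullet$ of $M$. Then the local term at the closed point is
$$\ell(M,b)=\Res\begin{bmatrix}\str(B)\,dz_1\cdots dz_m\\ h_1,\dots,h_m\end{bmatrix}.$$
\end{Prop}
\begin{proof}
For $g\in R$ let $\lambda(g)$ be the local term of the module $R$ with the semilinear map $r\mapsto gF(r)$. Corollary \ref{cor:add} gives $\ell(M,b)=\lambda(\str B)$. By proposition \ref{prop:formal}(5) the form $\lambda$ is $k$-linear and $\lambda(z_ig)=\lambda(gF_i)$. Hence it factors through $Q$.

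To identify $\lambda$ we change the base to $A=Q$, which replaces $\lambda$ by $\lambda\otimes1$. Over $Q$ there is a tautological fixed point $w$. Its structure sheaf $Q[[z]]/(z-w)=Q$ is lax equivariant with Lefschetz number $1$, so its local term is $1$. On the other hand, write
$$F_i(z)-w_i=F_i(z)-F_i(w)=\sum_ja_{ij}(z_j-w_j).$$
The exterior powers of the matrix $a$ lift the lax structure to the Koszul complex of $z-w$. By corollary \ref{cor:add},
$$1=(\lambda\otimes1)\Big(\sum_i(-1)^i\tr\Lambda^ia\Big)=(\lambda\otimes1)(\det(1-a)).$$
Since $h_i(z)=\sum_j(1-a)_{ij}(z_j-w_j)$, the form $\lambda$ is the residue.
\end{proof}

\subsection{Extending an endomorphism to projective space}\label{sec:ext}

Let $X\subset\PP=\PP^N$ be a closed subscheme of dimension less than $N$. Let $f$ be an endomorphism of $X$ and $(E,b)$ a lax equivariant coherent sheaf, which we also regard as a sheaf on $\PP$.

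\begin{Def}
A \textbf{presentation} of $(f,E,b)$ consists of the following data:
\begin{enumerate}
\item a finite resolution $P_\bullet\to E$ by direct sums of line bundles on $\PP$;
\item a correspondence $C\subset\PP\times\PP$ containing $\Gamma_f$, such that $c_1$ is finite, flat and generically \'etale, and $(C\cap\Delta)\setminus\Gamma_f$ is finite;
\item a chain map $B\colon c_{1*}c_2^*P_\bullet\to P_\bullet$ lifting the composite $c_{1*}c_2^*E\to f^*E\to E$, whose first arrow is the restriction to $\Gamma_f$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{prop:pres}
Presentations exist.
\end{Prop}
\begin{proof}
Let $P_\bullet$ come from the minimal free resolution of $\bigoplus_{n\ge1}H^0(E(n))$. Its summands are of the form $\OO(-n)$ with $n\ge1$. Let $\mathcal I$ be the ideal of $\Gamma_f$ in $\PP\times\PP$, and choose $a_0$ such that $\mathcal I(a_0,a_0)$ is globally generated. Choose $a>a_0+N$ larger than all the $n$ which occur, and put $H=H^0(\mathcal I(a,a))$. We define $C$ by $N$ general sections $G_1,\dots,G_N\in H$.

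\emph{Finiteness} (compare \cite{KV}). Let $r<N$, and suppose that the fibers of $V(G_1,\dots,G_r)$ over the first factor have dimension at most $N-r$. Let $D$ be a component of dimension $N-r$ of such a fiber. It is not contained in $\Gamma_f$, so some section of $\mathcal I(a_0,a_0)$ is nonzero on $D$. Hence the restriction of $H$ to $D$ has dimension at least $a-a_0+1>N$. For each fiber, the sections vanishing on such a component therefore form a subset of codimension greater than $N$ in $H$. The base has dimension $N$, so a general $G_{r+1}$ lowers the bound for all fibers at once.

Thus $c_1$ is finite and $C$ is a complete intersection of dimension $N$. It is Cohen-Macaulay, so $c_1$ is flat. For a point $x\notin X$ the system $H$ is very ample on $\{x\}\times\PP$. By Bertini's theorem the fiber of $C$ over $x$ is reduced, so $c_1$ is generically \'etale. Finally, $H$ has no base points on $\Delta\setminus\Gamma_f$, so $C$ meets this set in finitely many points.

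\emph{Lifting $b$.} We claim that $\Ext^j(c_{1*}c_2^*P_i,P_l)=0$ for all $i,l$ and all $j\ge1$. By Serre duality this amounts to
$$H^q\big(C,\OO(n'-N-1,-n)\big)=0\qquad\text{for } q<N\text{ and }1\le n,n'<a.$$
By the Koszul resolution of $\OO_C$ it suffices to show that
$$H^{q+r}\big(\PP\times\PP,\ \OO(n'-N-1-ra,\,-n-ra)\big)=0\qquad\text{for }0\le r\le N.$$
For $r=0$ the second twist is negative, so there is no cohomology in degrees below $N$. For $r\ge1$ both twists are negative, so there is none in degrees below $2N$. This proves the claim.

Each syzygy sheaf of $P_\bullet$ has a finite left resolution by the $P_l$, so the same vanishing holds with a syzygy sheaf in place of $P_l$. The maps $B_0,B_1,\dots$ can now be constructed one after another, as for a complex of projective modules.
\end{proof}

Fix a presentation. For $g\in\GL_{N+1}$ put
$$C_g=\{(x,y):(x,gy)\in C\}.$$
The standard linearization of the summands $\OO(-n)$ identifies $g^*P_i$ with $P_i$. So $B_i$ defines a lax structure $B_i^g$ on each single bundle $P_i$ with respect to $C_g$. Let $x$ be a fixed point of $C_g$ such that the first projection is \'etale at $(x,x)$. The branch through $(x,x)$ is the graph of a formal map $F^g_x$, and $B_i^g$ induces on this branch an endomorphism $B^g_{i,x}$ of the fiber of $P_i$ at $x$. We call such a point \textbf{transversal} if $1-dF^g_x$ is invertible.

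\begin{Lemma}\label{lem:trans}
There is a dense open subset $U\subset\GL_{N+1}$ such that for every geometric point $g$ of $U$ all fixed points of $C_g$ are transversal. In particular, there are finitely many of them.
\end{Lemma}
\begin{proof}
We use Kleiman's dimension count \cite{Kl}. Consider $W=\{((x,y),g)\in C\times\GL_{N+1}: gx=y\}$. Its fibers over $C$ are irreducible of dimension $\dim\GL_{N+1}-N$. Let $W'\subset W$ be the closed subset where $x$ is not a transversal fixed point of $C_g$.

The locus in $C$ where $c_1$ is not \'etale has dimension less than $N$. At any other point $(x,y)$, transversality means that $d_xg-dc_2\circ dc_1^{-1}$ is invertible. As $g$ varies in the fiber of $W$, the differential $d_xg$ runs through all isomorphisms $T_x\PP\to T_y\PP$. So $W'$ meets this fiber in a proper closed subset. Hence $\dim W'<\dim\GL_{N+1}$, and we take for $U$ the complement of the closure of the image of $W'$.
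\end{proof}

\section{Holomorphic Atiyah-Bott formula}

\begin{Conv*}
In this section $X$ is a proper $k$-scheme, $f$ is an endomorphism of $X$, and $(E,b)$ is a lax equivariant coherent sheaf. The letter $Z$ denotes a connected component of the fixed locus.
\end{Conv*}

\subsection{Statement of the formula}

\begin{Def}
The component $Z$ is \textbf{nondegenerate} if it is the underlying set of a closed subscheme $Y$ with the following two properties. The ideal $I$ of $Y$ is preserved by $f^*$, and the induced endomorphism of the normal cone $\Spec_Y\bigoplus I^n/I^{n+1}$ has no fixed points outside the zero section.
\end{Def}

\begin{Theor}\label{thm:main}
We have $\Ll(E,b)=\sum_Z\ell_Z(E,b)$, and the local terms are given by the following formulas.
\begin{enumerate}
\item Let $Z$ be nondegenerate, with any ideal $I$ as in the definition. Then
$$H_Z(t)=\sum_{n\ge0}\Ll(I^nE/I^{n+1}E,\,b)\,t^n$$
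is a rational function, regular at $t=1$, and $\ell_Z(E,b)=H_Z(1)$.

\item Let $Z=\{x\}$. Write $\hat\OO_{X,x}$ as a quotient of $R=k[[z_1,\dots,z_m]]$. Let $F$ be an isolated lift of $f^*$ to $R$, and let $B$ be a semilinear lift of $b$ to a finite free $R$-resolution of the completed stalk $\hat E$. Such lifts exist, and
$$\ell_x(E,b)=\Res\begin{bmatrix}\str(B)\,dz_1\cdots dz_m\\ z_1-F_1,\ \dots,\ z_m-F_m\end{bmatrix}.$$

\item Let $X$ be projective and let $Z$ be arbitrary. Choose an embedding and a presentation $(P_\bullet,C,B)$ as in section \ref{sec:ext}. Put $g=1+\varepsilon\Theta$ for a general matrix $\Theta$ over $k$. Then all fixed points of $C_g$ over an algebraic closure $K$ of $k((\varepsilon))$ are transversal, and
$$\ell_Z(E,b)=\Bigg(\sum_{x\to Z}\frac{\sum_i(-1)^i\tr B^g_{i,x}}{\det(1-dF^g_x)}\Bigg)\Bigg|_{\varepsilon=0}.$$
The sum is taken over the fixed points whose specialization at $\varepsilon=0$ lies in $Z$, and it belongs to $k[[\varepsilon]]$.
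\end{enumerate}
\end{Theor}

\begin{Rem}\label{rem:complex}
A lax structure on a bounded complex $E$ with coherent cohomology induces lax structures on its truncations and cohomology sheaves, and $\Ll(E,b)=\sum_i(-1)^i\Ll(\mathcal H^iE,b)$. So nothing is lost by considering sheaves.
\end{Rem}

\begin{Ex}
Let $f$ have finite order prime to the characteristic. The ideal of the fixed scheme is locally generated by eigenvectors with eigenvalues different from $1$, so all components are nondegenerate. This is the setting of \cite{BFQ}. For a Frobenius we have $f^*\mm_x\subset\mm_x^2$. Then $H_x(t)$ is the constant $\tr(b\,|\,E/\mm_xE)$, and we recover the formula of \cite{Ful}.
\end{Ex}

\begin{Ex}
Let $X$ be the nodal cubic obtained from $\PP^1$ by gluing $0$ to $\infty$. Let $f$ come from a rational function of any degree which fixes $0$ and $\infty$ with multipliers $\alpha,\beta\ne1$. For $E=\OO_X$ the node contributes
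$$\Big(1+\sum_{n\ge1}(\alpha^n+\beta^n)t^n\Big)\Big|_{t=1}=\frac1{1-\alpha}+\frac1{1-\beta}-1.$$
\end{Ex}

\begin{Ex}
The hypothesis in part (1) cannot be dropped. Take $X=\PP^1$, $E=\OO_X$ and $f(z)=z+z^2+az^3$. By part (2) the local term at $0$ is $a$. For the ideal $I=(z^r)$, however, the series of part (1) is $r/(1-t)$. So none of these series determines the local term.
\end{Ex}

\begin{Cor}\label{cor:tor}
Suppose that $1-d_xf$ is invertible on the Zariski tangent space at every fixed point $x$. Let $R_x\to\hat\OO_{X,x}$ be a surjection from a power series ring in the minimal number of variables. Then
$$\Ll(E,b)=\sum_{x=f(x)}\frac{\sum_i(-1)^i\tr\big(b\,|\,\Tor_i^{R_x}(\hat E,k)\big)}{\det(1-d_xf)},$$
where the action on $\Tor$ is defined by any lift of $f^*$ to $R_x$.
\end{Cor}
\begin{proof}
In part (2) we have $d_0F=d_xf$, so the residue equals $\str B(0)/\det(1-d_xf)$.
\end{proof}

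For smooth $X$ the numerator is the trace on the derived fiber. With remark \ref{rem:complex} this gives \cite[Theorem 3.1.2]{KP1}.

To state the next corollary, consider a coherent sheaf $V$ with an endomorphism on a proper scheme. It is the sum of its generalized eigensheaves $V_\lambda$, and we put $\langle V\rangle=\sum_\lambda[V_\lambda]\otimes\lambda$. For a vector bundle this is an element of $K_0\otimes_{\mathbb Z}k$.

\begin{Cor}
Let $X$ be smooth and $E$ locally free. Suppose that the reduced component $Z$ is smooth and that $1-df$ is invertible on its normal bundle $\mathcal N$. Then, in any characteristic,
$$\ell_Z(E,b)=\chi\Big(Z,\ \langle E|_Z\rangle\cdot\Big(\sum_i(-1)^i\langle\Lambda^i\mathcal N^\vee\rangle\Big)^{-1}\Big).$$
\end{Cor}
\begin{proof}
The class $\langle-\rangle$ is additive and multiplicative, and $\Ll(V)=\chi(Z,\langle V\rangle)$. We have $I^nE/I^{n+1}E=E|_Z\otimes\Sym^n\mathcal N^\vee$. By the Koszul complex, the series $\sum t^n\langle\Sym^n\mathcal N^\vee\rangle$ is inverse to the polynomial $\sum(-t)^i\langle\Lambda^i\mathcal N^\vee\rangle$. This polynomial differs from $\det(1-t\,df|\mathcal N)$ by a nilpotent element, so its inverse can be evaluated at $t=1$.
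\end{proof}

In characteristic zero the Riemann-Roch theorem turns this into the formula of \cite{TT} and the absolute case of \cite{KP2}.

\subsection{Proof of the formula}

\begin{Plan}
The equality $\Ll(E,b)=\sum_Z\ell_Z(E,b)$ follows from parts (1) and (2) of proposition \ref{prop:formal}. It remains to reduce each local term to one of the calculations of section 2. We do this by deforming to the normal cone, by completing, and by moving the correspondence $C$, respectively.
\end{Plan}

\begin{proof}[Proof of theorem \ref{thm:main}(1)]
With the convention $I^n=\OO_X$ for $n\le0$, put
$$\mathcal X=\Spec_X\bigoplus_{n\in\mathbb Z}I^ns^{-n},\qquad \mathcal E=\bigoplus_{n\in\mathbb Z}I^nE\,s^{-n}.$$
Both are flat over $k[s]$, and $f$ and $b$ extend to them. Over $k[s^{\pm1}]$ we get the constant family. The fiber at $s=0$ is the normal cone $V$ with the sheaf $M=\bigoplus_{n\ge0}I^nE/I^{n+1}E$.

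The fixed points in $\mathcal X$ which lie over $Z$ form an open and closed subset of the fixed locus. By nondegeneracy this subset is $Y\times\mathbb A^1$, which is proper over $k[s]$. Corollary \ref{cor:rigid} gives $\ell_Z(E,b)=\ell_Y(M,b)$.

The map $f$ is the identity on $Y_{\rm red}$. So it acts linearly on the restriction of $I/I^2$ to $Y_{\rm red}$, and by properness this endomorphism satisfies a polynomial equation over $k$. Only finitely many eigenvalues therefore occur in the fibers. Hence the set of $t$ for which $tf$ has a fixed point in $V\setminus Y$ is finite. It contains neither $0$ nor $1$, and proposition \ref{prop:cone} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(2)]
The lift $F$ exists by lemma \ref{lem:lift}, and $B$ exists because $F^*P_\bullet$ is a complex of free modules for any free resolution $P_\bullet$. By lemma \ref{lem:complete} we may replace $X$ by $\Spec\hat\OO_{X,x}$. By proposition \ref{prop:formal}(4) we may then replace it by $\Spec R$. Now apply proposition \ref{prop:res}.
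\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(3)]
The fixed locus of $C$ is the disjoint union of the fixed locus of $f$ and finitely many closed points. So $Z$ is one of its connected components. We apply proposition \ref{prop:formal}(4) to the embedding $(X,\Gamma_f)\to(\PP,C)$.

The resulting lax structure on $E$ is represented by $B$. Indeed, $\Psi E$ is represented by the complex $c_{1*}c_2^*P_\bullet$, and a morphism from this complex to the sheaf $E$ is determined by its effect on $H_0$. Corollary \ref{cor:add} gives
$$\ell_Z(E,b)=\sum_i(-1)^i\ell_Z(P_i,B_i),$$
where the terms on the right are taken with respect to $C$.

Put $A=k[[\varepsilon]]$, so that $g\in\GL_{N+1}(A)$. The data $(\PP_A,C_g,P_i,B_i^g)$ specialize to $(\PP,C,P_i,B_i)$ at $\varepsilon=0$. The fixed scheme of $C_g$ is proper over the complete local ring $A$. Hence it has a unique open and closed subset $\mathcal Z$ with special fiber $Z$. The element $\ell_{\mathcal Z}(P_i,B_i^g)\in A$ reduces to $\ell_Z(P_i,B_i)$ modulo $\varepsilon$.

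We calculate this element after base change to $K$. Choose $\Theta$ so that $1+\Theta$ lies in the open set $U$ of lemma \ref{lem:trans}. Then $g\in U(K)$. So $\mathcal Z_K$ is a finite set of transversal fixed points, namely those which specialize to $Z$. By proposition \ref{prop:formal}(2), lemma \ref{lem:complete} and proposition \ref{prop:res}, applied over $K$,
$$\ell_{\mathcal Z}(P_i,B_i^g)=\sum_{x\to Z}\frac{\tr B^g_{i,x}}{\det(1-dF^g_x)}.$$
The alternating sum over $i$ is the required formula.
\end{proof}

\section{Refinements}

\subsection{The characteristic polynomial}

Let $X$ be projective, and put
$$\zeta(E,b;u)=\prod_i\det\big(1-ub\,|\,H^i(X,E)\big)^{(-1)^{i+1}}.$$
In positive characteristic this function is not determined by the Lefschetz numbers of the iterates of $b$.

Write $\TS^j$ for the module of symmetric tensors. On flat modules this functor preserves flatness and commutes with base change. Let $E^{(j)}$ be the coherent sheaf on $\Sym^jX$ whose sections over $\Sym^jU$, for $U$ affine, are $\TS^jE(U)$. It has a lax structure $b^{(j)}$ with respect to $\Sym^jf$.

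\begin{Lemma}[Deligne]\label{lem:sym}
We have $\zeta(E,b;u)=\sum_{j\ge0}\Ll(E^{(j)},b^{(j)})u^j$.
\end{Lemma}
\begin{proof}
We recall the argument of \cite[Expos\'e XVII, 5.5]{SGA4} and \cite{SGA45}. Take a finite affine cover of $X$ such that any $j$ closed points lie in one member $U$. Let $K^\bullet$ be the cosimplicial \v Cech complex of $E$. The affine schemes $\Sym^jU$ cover $\Sym^jX$. The symmetric powers of the terms of the \v Cech nerve give a resolution of $E^{(j)}$ by acyclic sheaves, because there is an extra degeneracy over each $\Sym^jU$. So $\TS^jK^\bullet$ computes the cohomology of $E^{(j)}$, compatibly with refinements and with $b$.

By the Dold-Kan correspondence we may replace $K^\bullet$ by the cosimplicial space attached to $H^*(X,E)$. For a finite complex $V$ of finite-dimensional spaces in nonnegative degrees, with an endomorphism $b$, consider the series $\sum_ju^j\tr(b\,|\,\TS^jV)$, formed cosimplicially. It is multiplicative in short exact sequences. It equals $1$ if $V$ is acyclic, and $\det(1-ub)^{-1}$ if $V$ is concentrated in degree zero. These properties imply the claim.
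\end{proof}

Since theorem \ref{thm:main} allows singularities, it applies to $\Sym^jX$. It therefore calculates every coefficient of $\zeta$, for every endomorphism. For nondegenerate periodic points the answer has a closed form.

\begin{Theor}\label{thm:euler}
Suppose that whenever $f^n(x)=x$ with $n\ge1$, the map $d_xf^n$ fixes no nonzero vector of the tangent cone at $x$. For a point $x$ of exact period $d$ put
$$\zeta_x(u,t)=\prod_{n\ge0}\det\big(1-ut^nb^d\,\big|\,\mm_x^nE/\mm_x^{n+1}E\big)^{-1}.$$
Then the coefficient of each power of $u$ in $\zeta_x$ is a rational function of $t$, regular at $t=1$, and
$$\zeta(E,b;u)=\prod_{x}\zeta_x(u^d,1),$$
where $x$ runs through representatives of the periodic orbits.
\end{Theor}
\begin{proof}
The hypothesis implies that each $f^n$ has finitely many fixed points. Fix $j$ and a finite union $Y$ of periodic orbits, with its reduced structure. Let $V$ be the normal cone of $Y$ and let $M=\bigoplus M_n$ be the associated graded sheaf of $E$. Then $\Sym^jV$ is a cone over $\Sym^jY$.

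A fixed point of $t\Sym^jf$ on this cone is a zero-cycle of degree $j$ whose support is permuted by $tf$. So the support consists of points of period at most $j$ under $tf$. For $t$ outside a finite set, which contains neither $0$ nor $1$, all such points lie on $Y$. We may therefore apply proposition \ref{prop:cone} to $\TS^jM$. Its series of traces is the coefficient of $u^j$ in
\begin{equation}\label{eq:prod}
\prod_{n\ge0}\det(1-ut^nb\,|\,M_n)^{-1}=\prod_{\text{orbits in }Y}\zeta_x(u^d,t^d).
\end{equation}
So this coefficient is rational and regular at $t=1$, with value $\ell_{\Sym^jY}(\TS^jM)$. Applying this to $f^d$ and $Y=\{x\}$ gives the first assertion.

Now let $Y$ consist of all points of period at most $j$. Form the deformation $(\mathcal X,\mathcal E)$ to the normal cone of $Y$, and take its $j$-th symmetric power over $k[s]$. This is flat over $k[s]$ and commutes with base change. By the argument above, all its fixed points lie in $\Sym^jY\times\mathbb A^1$. Corollary \ref{cor:rigid} and proposition \ref{prop:formal} give
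$$\Ll(E^{(j)},b^{(j)})=\ell_{\Sym^jY}(\TS^jM).$$
The right side is the coefficient of $u^j$ in \eqref{eq:prod} at $t=1$. Longer orbits do not affect this coefficient, so lemma \ref{lem:sym} finishes the proof.
\end{proof}

\subsection{Failure of the relative formula in the Chow ring}

Let $k=\mathbb C$ and let $\pi\colon X\to S$ be a morphism of smooth projective varieties. Let $f$ be an endomorphism of $X$ with transversal fixed points such that $\pi f=\pi$. The relative form of \eqref{eq:AB} for the structure sheaf would be
\begin{equation}\label{eq:rel}
\sum_i(-1)^i\langle R^i\pi_*\OO_X\rangle=\sum_{x=f(x)}\frac{[\OO_{\pi(x)}]}{\det(1-d_xf)}\qquad\text{in } K_0(S)\otimes_{\mathbb Z}\mathbb C\simeq CH^*(S)\otimes_{\mathbb Z}\mathbb C.
\end{equation}
This holds if $f$ has finite order \cite{Don}. Its image in Hodge cohomology holds for all $f$ \cite{KP2}.

\begin{Theor}\label{thm:chow}
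Equality \eqref{eq:rel} fails for some automorphism of a smooth projective surface $X$ over an elliptic curve $S$.
\end{Theor}
\begin{proof}
Fix a line bundle $\mathcal L$ of degree at least $2$ on $S$, and put $H=\bigoplus_{i=2}^4H^0(S,\mathcal L^i)$. For $a=(a_2,a_3,a_4)\in H$ let $X\to S$ be the Weierstrass fibration
$$y^2=x^3+a_2x^2+a_4x+a_3^2.$$
It has the section $\sigma=(0,a_3)$, which is disjoint from the zero section.

\emph{The surface.} Let $\delta(a_2,a_3,a_4)$ be the discriminant of the cubic. Its zero set $D\subset\mathbb A^3$ is parametrized by
$$x^3+a_2x^2+a_4x+a_3^2=(x-r)^2(x+q^2),\qquad a_3=rq.$$
So $D$ is irreducible. The polynomial $\delta(a_2,0,a_4)=a_4^2(a_2^2-4a_4)$ is not a proper power, so $\delta$ is irreducible as well.

The bundles $\mathcal L^2,\mathcal L^3,\mathcal L^4$ are very ample. Hence for $a$ in a dense open subset $U\subset H$, the section $\delta(a)$ of $\mathcal L^{12}$ has simple zeros $p_1,\dots,p_n$, and $a_2$ vanishes at none of them. For such $a$ the surface $X$ is smooth, and its singular fibers are the nodal cubics over the $p_j$. Translation by $\sigma$ extends to an automorphism $f$ of the relatively minimal surface $X$. Its only fixed points are the $n$ nodes.

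\emph{The multipliers.} On a singular fiber we have $r\ne0$, since $\sigma$ avoids the node. Put $\tau=y/(x-r)$ and $\rho^2=r+q^2\ne0$. The function $(\tau-\rho)/(\tau+\rho)$ identifies the smooth part of the fiber with the group $\mathbb G_m$. At $\sigma$ we have $\tau=-q$; let $\mu\in\mathbb G_m$ be the corresponding element. The eigenvalues of $df$ along the two branches of the node are $\mu$ and $\mu^{-1}$. Therefore the node is a transversal fixed point, with weight
$$w=\frac1{(1-\mu)(1-\mu^{-1})}=\frac{r}{4(r+q^2)}=\frac1{12}-\frac{a_2}{12(r+q^2)}\ne\frac1{12}.$$

The map $f$ acts trivially on $\pi_*\OO_X=\OO_S$ and on $R^1\pi_*\OO_X=\mathcal L^{-1}$. Also $\mathcal L^{12}=\OO(\sum p_j)$. So \eqref{eq:rel} would give
$$\sum_j\Big(w_j-\frac1{12}\Big)[p_j]=0\quad\text{in }\Pic(S)\otimes_{\mathbb Z}\mathbb C,$$
with all coefficients nonzero. It remains to show that for very general $a$ the classes $[p_j]$ are linearly independent over $\mathbb Q$.

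\emph{Independence.} Let $\tilde U\to U$ be a connected component of the covering which orders the $p_j$, and let $\Pi\subset\mathfrak S_n$ be its Galois group. Consider the variety of triples $(a,p,p')$ such that $p\ne p'$ and $\delta(a)$ vanishes at both points. It is fibered over the complement of the diagonal in $S\times S$, and each fiber is the product of $D\times D$ with an affine space. So it is irreducible. Hence $\Pi$ is doubly transitive and the map $(p_1,p_2)\colon\tilde U\to S\times S$ is dominant.

The integral relations $\sum m_j[p_j]=0$ which hold identically on $\tilde U$ span a $\Pi$-stable subspace of $\{m\in\mathbb Q^n:\sum m_j=0\}$. This representation is irreducible, by double transitivity. If the subspace were nonzero, a fixed nonzero multiple of $[p_1]-[p_2]$ would vanish identically, which contradicts dominance. So each nontrivial integral relation holds only on a proper closed subset of $\tilde U$. Any point outside these countably many subsets gives the required surface.
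\end{proof}

\end{document}
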